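\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator*{\osc}{osc}
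\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Automorphism supergroups beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ostermayr proved that the automorphisms of an admissible $G$-structure of finite type on a mixed supermanifold form a mixed Lie group. We determine all structure groups for which this conclusion holds. It holds for every $G$-structure as soon as it holds for the flat one, and this is an explicit algebraic condition which requires neither admissibility nor finite type. We also solve the same problem for compact supermanifolds. For ordinary manifolds, the first result gives the exact range of validity of Kobayashi's theorem.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This article answers the following question: for which linear supergroups $G$ do the automorphisms of every $G$-structure form a Lie group? The supermanifolds carrying the structures are always assumed to be connected.

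On ordinary manifolds, it suffices that $G$ be of finite type \cite{Kobayashi} or, if the manifold is compact, that $G$ be elliptic \cite{Ochiai}. Ostermayr \cite[\S4.4]{Ost} extended the first result to mixed supermanifolds, a class which contains the $cs$ manifolds and the complex supermanifolds. For a $G$-structure $P$ which is of finite type and satisfies a reality condition called admissibility, he proved that the restriction $i^*\uAut(P)$ of the automorphism functor to purely even parameter spaces is representable. He also proved that the Lie superalgebra $\aut(P)$ is finite-dimensional and gave a criterion for the representability of $\uAut(P)$ itself. Kruglikov, Santi and The \cite{KST} treated filtered structures with finite-dimensional Tanaka--Weisfeiler prolongation and obtained dimension bounds. They work with real supermanifolds and remark that their results carry over to the $cs$ case. Bergner and Kalus \cite{BK} treated compact complex supermanifolds.

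We show that $i^*\uAut(P)$ is representable for all $G$-structures $P$ if and only if it is representable for the flat one, and that this happens if and only if $G$ is \emph{tame} (Theorem \ref{thm: main}). Tameness means that the Lie algebra of even real polynomial symmetries of the flat structure consists, up to finite-dimensional pieces, of finitely many copies of $\C[z]\partial_z$. The odd part and the non-real part of the prolongation may be infinite-dimensional. In particular, admissibility can be dropped from Ostermayr's theorem (Corollary \ref{cor: finite type}). If only compact supermanifolds are allowed, the necessary and sufficient condition is ellipticity of the same Lie algebra (Theorem \ref{thm: compact}). For ordinary manifolds, $G$ is tame precisely if $\fg=\mathfrak{gl}(1,\C)^r\oplus\fg'$ with $\fg'$ of finite type, and we are not aware of an earlier proof of the theorem even in this case. Our hypotheses concern $G$ alone. The results of \cite{KST} on nonholonomic distributions exploit prescribed torsion and are not contained in ours.

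As in \cite{BM, BK}, the Lie group structure comes from local compactness. The main point is that a sequence of automorphisms which tends to the identity on some open set does so everywhere. For a Riemann surface, this reflects Koebe's theory of univalent functions and has no linear analogue. In our situation each copy of $\C[z]\partial_z$ gives a field of conformal planes, but neither this field nor its complement need be integrable, and their curvatures may vanish on complicated sets. We prove a substitute for Koebe's theorem which requires no integrability. Its proof borrows the monotonicity argument for pseudoholomorphic curves \cite{Gromov} and the analysis of concentration points \cite{SU}.

Section \ref{sec: recollections} fixes notation. In Section \ref{sec: groups} we define tame and elliptic groups and show that the other groups have too many symmetries. Section \ref{sec: aut} contains the main theorems. Section \ref{sec: real} gives their versions for real supermanifolds and for manifolds, and Section \ref{sec: examples} gives examples. The Koebe type theorem involves no supergeometry and is proved in the appendix.

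\section{Recollections on supergeometry and analysis}
\label{sec: recollections}

\subsection{Mixed supermanifolds}
We follow \cite[\S2]{Ost}. Let $V_{\bar0}=\C^{n_1+n_2}$ and $V_{\bar1}=\C^s$, and put
\[
U=\R^{n_1}\times\C^{n_2}\subseteq V_{\bar0},\qquad V_\R=U\oplus V_{\bar1}.
\]
The model $\A(V_\R)$ is the space $U$ with the functions $\sum_I\theta^If_I$, where $\theta_1,\dots,\theta_s$ are odd and the $f_I$ are smooth complex functions, holomorphic along $\C^{n_2}$. A \emph{mixed supermanifold} $M$ is glued from open subspaces of such a model, and its body $M_0$ is Hausdorff and second countable. The purely even ones are the \emph{mixed manifolds}, and $i^*$ denotes the restriction of a functor to them.

In charts, a morphism is an even element $\varphi=\sum_I\theta^I\varphi_I$ of $\cO\otimes V$ whose body $\varphi_0:=\varphi_\emptyset$ takes values in $U$. An even vector field is \emph{real} if its body takes values in $U$. Such a field has a unique maximal flow, and it is complete if and only if its body is \cite[\S7.2]{Ost}. Convergence and boundedness \emph{in $C^\infty$} refer to all derivatives of all $\varphi_I$ on compact sets.

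Let $\cP_k$ be the real vector space of polynomial morphisms $\A(V_\R)\to\A(V_\R)$ which are homogeneous of degree $k$ in the even and odd variables together. We also view its elements as even real vector fields. The Taylor series of $\varphi$ at $x\in U$ has terms $\varphi^{[k]}(x)\in\cP_k$, and we put $j^k\varphi=(\varphi^{[0]},\dots,\varphi^{[k]})$. The term $\varphi^{[1]}(x)$ is the value $D\varphi(x)$ of the Jacobian. If $\iota_u\colon\cP_{k+1}\to\cP_k$ is differentiation along $u\in U$, then
\begin{equation}
\label{eq: contact}
\partial_u\varphi^{[k]}=\iota_u\varphi^{[k+1]}.
\end{equation}
For $k\geq s$, every monomial of degree $k+1$ contains an even variable. Hence $\iota$ embeds $\cP_{k+1}$ into $U^*\otimes_\R\cP_k$.

\subsection{$G$-structures}
Throughout, $G\leqslant GL(V)$ is a closed mixed Lie subgroup whose body $G_0$ preserves $U$. Its Lie superalgebra is $\fg\subseteq\mathfrak{gl}(V)$. We write $\fg_{\bar0,\R}$ for the real Lie algebra of $G_0$ and put $\fg_\R=\fg_{\bar0,\R}\oplus\fg_{\bar1}$. The logarithm identifies $G$ near $1$ with $\A(\fg_\R)$ near $0$.

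A \emph{$G$-structure} $P$ on $M$ is a reduction of the frame bundle to $G$ whose frames map $V_\R$ to the real tangent spaces. In a chart, a local section of $P$ is an even invertible matrix $e$ of functions whose values $e(x)$ preserve $U$. The \emph{flat} structure on $\A(V_\R)$ is given by $e=1$. It descends to the \emph{flat tori} $\A(V_\R)/\Pi$, where $\Pi\subseteq U$ is a lattice.

A morphism $\varphi$ with invertible Jacobian \emph{preserves $P$} if, for local sections $e$ and $e'$, the matrix
\begin{equation}
\label{eq: g}
g_\varphi=(e'\circ\varphi)^{-1}\cdot D\varphi\cdot e
\end{equation}
is $G$-valued. Since $G$ is closed, this condition passes to $C^\infty$ limits with invertible Jacobian. The group $\uAut(P)(T)$ consists of the automorphisms of $T\times M$ over $T$ which satisfy the same condition. For purely even $T$, the condition can be tested at each point of $T$.

An even vector field $X$ lies in $\aut(P)$ if
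\[
\delta X=e^{-1}\bigl(DX\cdot e-X(e)\bigr)
\]
lies in $\cO\otimes\fg$. For odd $X$, one applies this to $\eta X$ with an odd parameter $\eta$. We call $X\in\aut(P)_{\bar0}$ a \emph{real infinitesimal automorphism} if its lift to $P$ is real, that is, if $X$ is real and the body of $\delta X$ takes values in $\fg_{\bar0,\R}$. Along the flow $\varphi_t$ of a real field we have $\partial_tg_{\varphi_t}=(\delta X\circ\varphi_t)g_{\varphi_t}$, so these are exactly the real fields whose flow preserves $P$. The set of complete ones is denoted by $\aut(P)^c_{\bar0,\R}$, and its complex span by $\aut(P)^{c,d}_{\bar0}$.

\begin{Rmk}
In \cite{Ost}, reality is imposed only on $M$. The two conventions agree if $\fg_{\bar0,\R}$ is the full stabilizer of $U$ in $\fg_{\bar0}$. In general, reality on $P$ is needed to obtain the Lie algebra of the automorphism group, as one sees from $G=U(1)$ and $X=\theta\partial_\theta$ on $\A(\C^{0|1})$.
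\end{Rmk}

\subsection{Three classical results}
We use the following facts.
\begin{itemize}
\item[(MZ)] A locally compact group which acts continuously and effectively on a connected smooth manifold by smooth diffeomorphisms is a Lie group, and the action is smooth \cite[pp.~208 and 212]{MZ}.
\item[(UC)] Let $\Delta$ be a scalar elliptic operator of second order with smooth real coefficients on a domain. Suppose that a smooth vector-valued function $v$ locally satisfies $|\Delta v|\leq C(|v|+|\nabla v|)$. If $v$ vanishes to infinite order at one point, then $v=0$ \cite{Aronszajn}.
\item[(ER)] Let $\mathcal D$ be a linear operator of first order with smooth coefficients and injective symbol. Bounds for $v$ and $\mathcal Dv$ in $L^\infty$ give interior bounds for $v$ in $C^{0,\alpha}$, where $0<\alpha<1$. Bounds for both in $C^{l,\alpha}$ give interior bounds for $v$ in $C^{l+1,\alpha}$. These are the interior $L^p$ and Schauder estimates.
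\end{itemize}

\section{Tame and elliptic structure groups}
\label{sec: groups}

\subsection{Basic definitions}
For $k\geq-1$, the prolongation $\fg^{(k)}$ consists of the infinitesimal automorphisms of the flat structure which are homogeneous polynomials of degree $k+1$. Let $\fr_k\subseteq\cP_{k+1}$ be the space of even real ones. The group $G$ is of \emph{finite type} if $\fg^{(k)}=0$ for large $k$. It is \emph{admissible} in the sense of \cite[\S3.2.2]{Ost} if each $\fr_k$ spans $(\fg^{(k)})_{\bar0}$ over $\C$.

The sum $\fr=\bigoplus_k\fr_k$ is a graded real Lie algebra with $\fr_{-1}=U$. Taking bodies gives a homomorphism $\beta$ from $\fr$ to the polynomial vector fields on the real vector space $U$. We put
\[
\fn=\ker\beta,\qquad \fl=\beta(\fr).
\]

\begin{Def}
The group $G$ is \emph{tame} if $\fn$ is finite-dimensional and there is a real linear identification $U=\C^r\oplus W$, with $r\geq0$, such that
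\begin{equation}
\label{eq: tame}
\fl=\C[z_1]\partial_{z_1}\oplus\dots\oplus\C[z_r]\partial_{z_r}\oplus\fl',
\end{equation}
where $\fl'$ is a finite-dimensional Lie algebra of vector fields on $W$. The group $G$ is \emph{elliptic} if every real hyperplane of $U$ has a finite-dimensional centralizer in $\fr$.
\end{Def}

Here holomorphic vector fields are regarded as real ones. The complex structure of $\C^r$ need not come from that of $V$. Groups of finite type are tame with $r=0$.

\begin{Lemma}
\label{lem: tame}
Let $G$ be tame, and let $(u_a)$ be the standard real basis of $\C^r$ followed by a basis of $W$.
\begin{itemize}
\item[(a)] For large $k$, the map $\beta$ is injective on $\fr_k$, and $\fr_k$ is annihilated by $\sum_a\iota_{u_a}^2$ and by $\iota_u$ for all $u\in W$.
\item[(b)] $G$ is elliptic.
\item[(c)] An open subgroup $G_0'\leqslant G_0$ of finite index preserves $W$ and acts complex linearly on each factor of $\C^r$.
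\end{itemize}
\end{Lemma}
\begin{proof}
In high degrees $\fn$ and $\fl'$ vanish. The operators in (a) preserve $\fr$, commute with $\beta$, and annihilate holomorphic fields on $\C^r$. This proves (a). A harmonic polynomial which depends on a single real linear form has degree at most one, so (a) implies (b).

For large $k$, the complexification of $\beta(\fr_k)$ has the basis $z_\nu^{k+1}\partial_{z_\nu}$, $\bar z_\nu^{k+1}\partial_{\bar z_\nu}$. Its elements with values in a single complex line are just the multiples of these $2r$ fields. Hence $G_0$ permutes these fields up to scalars, and we let $G_0'$ be the kernel of this permutation action.
\end{proof}

\subsection{Symmetries of the flat structures}

\begin{Lemma}
\label{lem: trichotomy}
For any $G$, at least one of the following holds.
\begin{itemize}
\item[(a)] $\fl$ has the form \eqref{eq: tame}.
\item[(b)] There are non-zero $\xi\in U^*$ and $v\in U$ with $\xi^kv\in\fl$ for all $k$.
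\item[(c)] There are non-zero $\xi\in\C\otimes_\R U^*$ and $v\in\C\otimes_\R U$ with $\xi(v)=\xi(\bar v)=0$ and $\xi^kv\in\C\otimes_\R\fl$ for all $k$.
\end{itemize}
\end{Lemma}
\begin{proof}
Put $\fk=\C\otimes_\R\fl$ and $U_c=\C\otimes_\R U$. Call a pair of non-zero elements $\xi\in U_c^*$, $v\in U_c$ \emph{characteristic} if $\xi^kv\in\fk$ for all $k$. Call it a \emph{shear} if in addition $\xi(v)=0$.

If $\dim\fk=\infty$, there is a characteristic pair, by the following well-known argument (cf.~\cite{GQS}). Since $\fk$ is graded and stable under differentiation, its annihilator $\fk^\perp$ is a graded submodule of the free $\mathrm{Sym}(U_c)$-module $\mathrm{Sym}(U_c)\otimes U_c^*$. The quotient is infinite-dimensional, so by the Nullstellensatz it has a non-zero fibre at some $\xi\neq0$. Thus some $v\neq0$ is annihilated by the values at $\xi$ of all elements of $\fk^\perp$, which means that $\xi^kv\in\fk$ for all $k$.

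Suppose that $(\xi,v)$ is a shear. If $\xi(\bar v)=0$, then (c) holds. Otherwise we scale $v$ so that $\xi(\bar v)=1$. The linear field $\bar\xi\bar v\in\fk$ is nilpotent, and the automorphism $\exp\mathrm{ad}(\bar\xi\bar v)$ of $\fk$ sends $\xi^kv$ to $(\xi+\bar\xi)^k(v-\bar v)$. So (b) holds for the pair $\xi+\bar\xi$, $i(v-\bar v)$.

Now suppose that there is no shear, and let $(\xi,v)$ be characteristic with $\xi(v)=1$. Use the coordinates $z=\xi$ and $y\in\ker\xi$, with $\partial_z=v$. Then $\fk$ is spanned by eigenvectors of $\mathrm{ad}(z\partial_z)$, which have the form
\[
z^{a+1}g(y)\partial_z+z^aY(y),\qquad a\geq-1.
\]
Here $Y$ is a vector field on $\ker\xi$, and $Y=0$ if $a=-1$. Differentiation in $z$ gives $g\partial_z\in\fk$. If $g$ were not constant, differentiation in $y$ would give $\ell(y)\partial_z\in\fk$ for a linear form $\ell\neq0$. Then $\mathrm{ad}(\ell\partial_z)^k(z^k\partial_z)=k!\,\ell^k\partial_z$ would yield a shear. So $g$ is constant and $z^aY\in\fk$. If $a\geq1$ and $Y\neq0$, differentiation gives $zu\in\fk$ for some non-zero $u\in\ker\xi$, and $[z^k\partial_z,zu]=z^ku$ again yields a shear. Therefore $\fk$ is the direct sum of $\C[z]\partial_z$ and a graded algebra of vector fields on $\ker\xi$ containing the constants.

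By induction, $\fk=\bigoplus_\nu\C[\xi_\nu]v_\nu\oplus\fk'$, where $\xi_\mu(v_\nu)=\delta_{\mu\nu}$ and $\fk'$ is a finite-dimensional algebra of fields on $\bigcap_\nu\ker\xi_\nu$. As in Lemma \ref{lem: tame}(c), complex conjugation permutes the pairs of lines $(\C\xi_\nu,\C v_\nu)$. If it fixes one of them, then (b) holds. Otherwise the summands come in conjugate pairs, and (a) holds.
\end{proof}

\begin{Prop}
\label{prop: flat}
The span of $\aut(P)^c_{\bar0,\R}$ is infinite-dimensional
\begin{itemize}
\item[(a)] for some flat torus, if $G$ is not elliptic;
\item[(b)] for the flat structure on $\A(V_\R)$, if $G$ is not tame.
\end{itemize}
\end{Prop}
\begin{proof}
(a) Let $\ker\xi$ be a hyperplane with infinite-dimensional centralizer. Consider the real infinitesimal automorphisms of the flat structure whose components depend only on $t=\xi(x)$. They are the functions $y(t)$, with values in the real vector space $U\oplus\bigoplus_{I\neq\emptyset}V_{|I|}$, which solve a system $B(d/dt)y=0$ for a real polynomial matrix $B(\tau)$. This system consists of the Cauchy--Riemann equations and the linear conditions on the Jacobian.

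If $B$ were injective over $\R(\tau)$, Cramer's rule would give a non-trivial scalar equation for each component of $y$, and the solution space would be finite-dimensional. So $Bq=0$ for a polynomial vector $q\neq0$. The solutions $q(d/dt)f$, with $f$ smooth of period one, form an infinite-dimensional space. They descend to every flat torus with $\xi(\Pi)=\Z$, where they are complete.

(b) If $G$ is not elliptic, lift the fields from (a). If $\dim\fn=\infty$, use the elements of $\fn$, which are complete because their bodies vanish. So let $G$ be elliptic with $\dim\fn<\infty$. Case (b) of Lemma \ref{lem: trichotomy} is impossible, since for large $k$ the lift of $\xi^kv$ to $\fr_{k-1}$ would centralize $\ker\xi$. Hence case (c) holds. The function $\xi$ is constant along the real and imaginary parts of $\xi^kv$. These fields are therefore complete, and so are their lifts to $\fr$.
\end{proof}

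\section{Automorphisms of $G$-structures}
\label{sec: aut}

\subsection{The group of automorphisms}
Let $P$ be a $G$-structure on $M$ and put $\Gamma=\uAut(P)(*)$. The morphisms $\A(\C^{0|s})\to M$ form a smooth manifold $\widetilde M$. It is a bundle over $M_0$ with Euclidean fibres, hence connected. By Taylor's formula, the map induced by $\varphi\in\Gamma$ on $\widetilde M$ is expressed through finitely many derivatives of the $\varphi_I$. Conversely, the $\varphi_I$ are recovered by evaluating on the points $\{x\}\times\A(\C^{0|s})$ of a chart. Thus $\Gamma$, with convergence in $C^\infty$, is a topological subgroup of $\mathrm{Diff}(\widetilde M)$. In particular it is metrizable and second countable.

\begin{Prop}
\label{prop: representability}
$ $
\begin{itemize}
\item[(a)] If $i^*\uAut(P)$ is representable, then $\aut(P)^c_{\bar0,\R}$ spans a finite-dimensional space.
\item[(b)] If $\Gamma$ is locally compact, then it is a mixed Lie group with real Lie algebra $\aut(P)^c_{\bar0,\R}$, and it represents $i^*\uAut(P)$. In this case $\uAut(P)$ is representable if and only if
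\begin{equation}
\label{eq: criterion}
\aut(P)^{c,d}_{\bar0}=\aut(P)_{\bar0}\quad\text{and}\quad\dim\aut(P)_{\bar1}<\infty.
\end{equation}
\end{itemize}
\end{Prop}
\begin{proof}
(a) The flow of $X\in\aut(P)^c_{\bar0,\R}$ is the pullback of the universal family along a curve through the identity. So $X$ is the derivative of the universal family along a tangent vector at the identity.

(b) By (MZ), $\Gamma$ is a Lie group acting smoothly on $\widetilde M$. Its one-parameter subgroups are the flows of the elements of $\fa=\aut(P)^c_{\bar0,\R}$, which identifies $\fa$ with its Lie algebra. As $\dim\fa<\infty$, the orbit map $\Gamma\to\widetilde M^l$ of a suitable finite set of points is an immersion. A continuous map is smooth if its composite with an immersion is. Hence a map $t\mapsto\varphi_t$ from a manifold $T$ to $\Gamma$ is smooth if and only if the components of $\varphi_t$ are jointly smooth.

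The rest of the argument follows \cite[\S\S4.3--4.4]{Ost}. The ideal $\fa\cap i\fa$ has a $\Gamma$-invariant complex structure. This makes $\Gamma$ a mixed Lie group with complex Lie algebra $\fa+i\fa=\aut(P)^{c,d}_{\bar0}$ \cite[\S2.2.1]{Ost}. Let $T$ be a mixed manifold and $t\mapsto\varphi_t$ a smooth map to $\Gamma$. For a tangent vector $v$, put $X_v=(\varphi_t^\sharp)^{-1}\circ\partial_v\varphi_t^\sharp\in\fa$. The map is a morphism of mixed manifolds if and only if $X_{iv}=iX_v$ for all $v$ in the complex directions of $T$. The same equation says that the family is holomorphic in these directions. So $\Gamma$ represents $i^*\uAut(P)$.

If a supergroup represents $\uAut(P)$, its body is $\Gamma$. The families $1+\eta_1X$ and $1+\eta_1\eta_2X$ identify its tangent space at the identity with $\aut(P)$, and \eqref{eq: criterion} follows.

Conversely, if \eqref{eq: criterion} holds, then $(\aut(P),\Gamma)$ is a mixed super pair, and so defines a mixed Lie supergroup acting on $M$ \cite[\S2.2]{Ost}. Let $T$ be purely even. By \cite[\S4.1]{Ost}, the elements of $\uAut(P)(\A(\C^{0|n})\times T)$ are exactly the products
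\[
\prod_{k=n}^1\Bigl(1+\sum_{k\in I\subseteq\{1,\dots,k\}}\eta^IX_I\Bigr)\cdot\psi^\sharp,
\]
with unique $\psi\in\uAut(P)(T)$ and unique $T$-families $X_I$ of infinitesimal automorphisms of parity $|I|$. Here $\psi\in\Gamma(T)$, and $X_I\in\cO(T)\otimes\aut(P)$ because $\aut(P)$ is finite-dimensional. The points of the supergroup are parametrized by the same data and act by the same formula \cite[\S2.2.2]{Ost}. Both functors are sheaves, and every parameter space is locally of the above form. So they are isomorphic.
\end{proof}

\subsection{Sequences of automorphisms}
\label{subsec: sequences}
Fix a chart of $M$ with body $\cU\subseteq U$, and a section $e$ of $P$ over it. By a \emph{local automorphism} we mean a morphism from an open part of the chart into the chart which has invertible Jacobian and preserves $P$. Let $\cJ^k$ be the open subset of $\cU\times\cP_0\times\dots\times\cP_k$ where the term of degree zero lies in $\cU$ and the term of degree one is invertible. Let $\fr_k(x)$ be the push-forward of $\fr_k$ under the linear map $e(x)$. The following lemma takes the place of the tower of prolongations, whose construction in \cite{Ost} requires admissibility.

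\begin{Lemma}
\label{lem: jets}
For each $k\geq1$ there is a smooth map $R_k\colon\cJ^k\to\cP_{k+1}$ such that all local automorphisms satisfy
\begin{equation}
\label{eq: jets}
D\varphi(x)^{-1}\varphi^{[k+1]}(x)-R_k\bigl(x,j^k\varphi(x)\bigr)\in\fr_k(x).
\end{equation}
\end{Lemma}
\begin{proof}
Let $\mathcal Q$ be the space of even homogeneous polynomials of degree $k$ with values in $\mathfrak{gl}(V)$. Let $\mathcal Q'$ be the real subspace of those which are morphisms to $\A(\fg_\R)$. By definition, $\fr_k=\{Y\in\cP_{k+1}\mid DY\in\mathcal Q'\}$. As $e(x)$ preserves $V_\R$, the real linear map
\[
\sigma_x\colon\cP_{k+1}\to\mathcal Q/\mathcal Q',\qquad Y\mapsto e(x)^{-1}\cdot DY\cdot e(x),
\]
has kernel $\fr_k(x)$. Its rank is thus constant, and there are linear maps $\tau_x$, smooth in $x$, with $\sigma_x\tau_x\sigma_x=\sigma_x$.

Fix $x$ and take $e'=e$ in \eqref{eq: g}. Near $x$, the matrix $\log(g_\varphi(x)^{-1}g_\varphi)$ is a morphism to $\A(\fg_\R)$. So its Taylor term of degree $k$ at $x$ lies in $\mathcal Q'$. This term equals
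\[
e(x)^{-1}\cdot DY\cdot e(x)+S\bigl(x,j^k\varphi(x)\bigr),\qquad Y=D\varphi(x)^{-1}\varphi^{[k+1]}(x),
\]
where $S\colon\cJ^k\to\mathcal Q$ is smooth and independent of $\varphi$. Hence $\sigma_xY=-S$ modulo $\mathcal Q'$, and we can take $R_k=-\tau_xS$.
\end{proof}

The next three lemmas are proved in Section \ref{subsec: proofs}.

\begin{Lemma}
\label{lem: regularity}
If $G$ is elliptic, there is a $k$ with the following property. A sequence of local automorphisms on a fixed open set, whose $k$-jets stay in a compact subset of $\cJ^k$, is bounded in $C^\infty$.
\end{Lemma}

\begin{Lemma}
\label{lem: continuation}
Let $G$ be tame. If a local automorphism with connected domain, or an element of $\Gamma$, agrees with the identity to infinite order at one point, then it is the identity.
\end{Lemma}

\begin{Lemma}
\label{lem: Vitali}
Let $G$ be tame. If a sequence in $\Gamma$ converges to the identity in $C^\infty$ on a non-empty open set, then it converges to the identity in $\Gamma$.
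\end{Lemma}

For tame $G$ we will also use the finite covering $N=P_0/G_0'$ of the smooth manifold $M_0$, where $G_0'$ is as in Lemma \ref{lem: tame}(c). The decomposition of $U$ induces a splitting
\begin{equation}
\label{eq: splitting}
TN=L_1\oplus\dots\oplus L_r\oplus E_0,
\end{equation}
where the $L_\nu$ are complex line bundles. The group $\Gamma$ acts on $N$ and preserves these data.

\subsection{The automorphisms of tame and elliptic structures}

\begin{Thm}
\label{thm: main}
The following conditions on $G$ are equivalent.
\begin{itemize}
\item[(a)] $G$ is tame.
\item[(b)] $i^*\uAut(P)$ is representable for every $G$-structure $P$ on a connected mixed supermanifold.
\item[(c)] $i^*\uAut(P)$ is representable for the flat $G$-structure on $\A(V_\R)$.
\end{itemize}
If they hold, the representing object in (b) is the group $\Gamma$ with its $C^\infty$ topology. Its real Lie algebra is $\aut(P)^c_{\bar0,\R}$, and
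\[
\dim_\R\Gamma\leq\dim_\R\fn+\dim_\R\fl'+6r.
\]
Moreover, $\uAut(P)$ is representable if and only if \eqref{eq: criterion} holds.
\end{Thm}
\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by Propositions \ref{prop: flat}(b) and \ref{prop: representability}(a). Let $G$ be tame. By Proposition \ref{prop: representability}(b), it remains to prove that $\Gamma$ is locally compact and to bound its dimension.

Choose balls $B'\Subset B\Subset\cU$, a small $\varepsilon>0$, and $k$ as in Lemma \ref{lem: regularity}. Consider the neighbourhood of the identity consisting of those $\varphi\in\Gamma$ for which $j^k\varphi$ and $j^k(\varphi^{-1})$ are within $\varepsilon$ of $j^k\id$ on $\bar B$. Let $(\varphi_n)$ be a sequence in it. After passing to a subsequence, $\varphi_n$ and $\varphi_n^{-1}$ converge in $C^\infty$ on $B$. Then $\varphi_m^{-1}\varphi_n$ and $\varphi_m\varphi_n^{-1}$ tend to the identity on $B'$ as $m,n\to\infty$. By Lemma \ref{lem: Vitali}, they do so on all of $M$.

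Given a compact set $K\subseteq\widetilde M$ and an order $l$, we can therefore fix $m$ such that $\varphi_m^{-1}\varphi_n$ is $C^l$-close to the identity on $K$ for all $n\geq m$. Thus $\varphi_n=\varphi_m(\varphi_m^{-1}\varphi_n)$ maps $K$ into a fixed compact set and is bounded in $C^l$ there. The same holds for $\varphi_n^{-1}$. By the Arzel\`a--Ascoli theorem, both sequences converge in $C^\infty$ along a subsequence. The limits are mutually inverse and preserve $P$. So $\Gamma$ is locally compact.

For the dimension bound, let $\kappa_\nu\colon\Lambda^2L_\nu\to TN/L_\nu$ be induced by the Lie bracket. By \eqref{eq: splitting}, it is a $\Gamma$-invariant tensor field on $N$. Choose $p\in N$ outside the boundaries of the zero sets of the $\kappa_\nu$. Choose a chart of $M$ centred at the image of $p$, and a section $e$, such that $e(0)=1$ and this frame represents $p$.

Let $X\in\aut(P)^c_{\bar0,\R}$ be non-zero. By Lemma \ref{lem: continuation}, applied to its flow, $X$ has a first non-zero Taylor term $Y\in\cP_{k+1}$ at $0$. The lowest term of $\delta X$ shows that $Y\in\fr_k$. The span of these leading terms has dimension $\dim_\R\Gamma$. It therefore suffices to show that, for $k\geq2$, the coefficient $c$ of $z_\nu^{k+1}\partial_{z_\nu}$ in $\beta Y$ vanishes.

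Suppose that $\kappa_\nu(p)\neq0$. The Lie derivative of $\kappa_\nu$ along the body of $X$ is zero. Its Taylor term of degree $k$ shows that $D(\beta Y)(y)$ annihilates $\kappa_\nu(p)$ for all $y\in U$. For $y=z_\nu$ in the $\nu$th factor, this endomorphism is multiplication by $a=(k+1)cz_\nu^k$ on that factor and is zero on the other summands. It multiplies $\kappa_\nu(p)$ by $-2\re a$. As $z_\nu$ is arbitrary, $c=0$.

Otherwise $p$ lies in the interior of the zero set of $\kappa_\nu$. This invariant open set is foliated by Riemann surfaces tangent to $L_\nu$. The flow of $X$ acts on the leaf through $p$ by biholomorphic maps which agree with the identity to second order at $p$. By uniformization, these maps are the identity. So the body of $X$ vanishes on the leaf, and again $c=0$.
\end{proof}

\begin{Cor}
\label{cor: finite type}
Let $P$ be a $G$-structure of finite type, admissible or not. Then $i^*\uAut(P)$ is representable and $\aut(P)$ is finite-dimensional. The functor $\uAut(P)$ is representable exactly when $\aut(P)^{c,d}_{\bar0}=\aut(P)_{\bar0}$.
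\end{Cor}
\begin{proof}
Only $\dim\aut(P)<\infty$ remains to be shown. Let $\fg^{(k)}=0$ and $X\in\aut(P)$. The Taylor term of degree $k$ of $\delta X$ at $x$ is $e(x)^{-1}\cdot D(X^{[k+1]}(x))\cdot e(x)$ plus a linear function of $j^kX(x)$. As in Lemma \ref{lem: jets}, it follows that $X^{[k+1]}$ is a linear function of $j^kX$ with smooth coefficients. So $j^kX$ solves a linear ordinary differential equation along every curve, and $X$ is determined by its $k$-jet at one point.
\end{proof}

For the finite-dimensionality of $\aut(P)$, finite type is also necessary, as the flat structure shows.

\begin{Thm}
\label{thm: compact}
The following conditions on $G$ are equivalent.
\begin{itemize}
\item[(a)] $G$ is elliptic.
\item[(b)] $i^*\uAut(P)$ is representable for every $G$-structure $P$ on a compact connected mixed supermanifold.
\item[(c)] $i^*\uAut(P)$ is representable for every flat torus.
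\end{itemize}
If they hold, the representing object in (b) is $\Gamma$, and $\uAut(P)$ is representable if and only if \eqref{eq: criterion} holds.
\end{Thm}
\begin{proof}
Again (b) implies (c), and (c) implies (a) by Propositions \ref{prop: flat}(a) and \ref{prop: representability}(a). Let $G$ be elliptic, and cover $M_0$ by finitely many balls which are relatively compact in charts. Consider those $\varphi\in\Gamma$ for which $j^k\varphi$ and $j^k(\varphi^{-1})$ are close to $j^k\id$ on all these balls. By Lemma \ref{lem: regularity}, they form a relatively compact neighbourhood of the identity. Now apply Proposition \ref{prop: representability}(b).
\end{proof}

\subsection{Proofs of Lemmas \ref{lem: regularity}, \ref{lem: continuation} and \ref{lem: Vitali}}
\label{subsec: proofs}
Below, $F$ and $F_k$ denote various smooth functions which do not depend on $\varphi$.

\begin{proof}[Proof of Lemma \ref{lem: regularity}]
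The hyperplanes of $U$ which centralize a non-zero element of $\fr_k$ form a compact set. For $k\geq s$ these sets decrease, since each non-zero $Y\in\fr_k$ has a non-zero derivative $\iota_uY\in\fr_{k-1}$. By ellipticity their intersection is empty. So the set is empty for some $k\geq\max(s,2)$. Then $\fr_k(x)\subseteq U^*\otimes\cP_k$ contains no tensor of rank one. If $\pi_x$ is the quotient map by this subspace, the operator $v\mapsto\pi_x\,dv$ therefore has injective symbol.

Put $v(x)=D\varphi(x)^{-1}\varphi^{[k]}(x)$. By \eqref{eq: contact} and \eqref{eq: jets}, we have $\pi_x\,dv=F(x,j^k\varphi)$. The derivatives of $j^{k-1}\varphi$ are linear functions of $j^k\varphi$. Now (ER) bounds $j^k\varphi$ locally in $C^{0,\alpha}$, and then inductively in every $C^{l,\alpha}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: continuation}]
Let $k>s$ be large, and define an elliptic operator by
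\[
(\Delta f)(x)=\sum_ad^2f_x\bigl(e(x)u_a,e(x)u_a\bigr).
\]
Then $\Delta\varphi^{[l]}=\sum_a\iota^2_{e(x)u_a}\varphi^{[l+2]}$. By Lemma \ref{lem: tame}(a), the operator on the right annihilates $\fr_k(x)$. So \eqref{eq: jets} gives $\Delta j^{k-1}\varphi=F(x,j^k\varphi)$. The identity satisfies the same equation. For $v=j^{k-1}\varphi-j^{k-1}\id$ we obtain, locally,
\[
|\Delta v|\leq C|j^k\varphi-j^k\id|\leq C'(|v|+|\nabla v|),
\]
where the second inequality uses $k>s$. Now (UC) proves the claim for local automorphisms. For $\varphi\in\Gamma$, it follows that the closed set of points of infinite contact with the identity is also open.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: Vitali}]
Let $\Omega\neq\emptyset$ be the largest open subset of $M_0$ on which $\varphi_n\to\id$ in $C^\infty$. Suppose that $\Omega\neq M_0$. In a chart around a boundary point, we find a ball $\{\rho<0\}\subseteq\Omega$ with a point $p\notin\Omega$ on its boundary, where $d\rho_p\neq0$. We will show that $p\in\Omega$.

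Suppose first that $d\rho_p(e(p)u)\neq0$ for some $u\in W$. By \eqref{eq: jets} and Lemma \ref{lem: tame}(a), for each large $k$ the local automorphisms satisfy an ordinary differential equation
\[
\partial_{e(x)u}\,j^k\varphi=F_k(x,j^k\varphi).
\]
A neighbourhood of $p$ is reached from a compact subset of $\Omega$ by flowing for a short time along $\pm e(x)u$. On that compact set $j^k\varphi_n\to j^k\id$, and $j^k\id$ is a solution along the whole flow lines. By continuous dependence on initial values, $j^k\varphi_n\to j^k\id$ uniformly on the neighbourhood. The neighbourhood does not depend on $k$, so $p\in\Omega$.

Otherwise, at a point of $N$ over $p$, the form $d\rho$ does not vanish on some $L_\nu$. The lifts of the $\varphi_n$ to $N$ converge to the identity over $\Omega$. Apply Theorem \ref{thm: Koebe}, with $L=L_\nu$ and with $E$ the sum of the other terms in \eqref{eq: splitting}. It shows that, for large $n$, the bodies $(\varphi_n)_0$ map a fixed neighbourhood of $p$ into $\cU$ and are bounded in $C^\infty$ there.

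Since $\beta$ is injective on $\fr_k(x)$ for all large $k$, equation \eqref{eq: jets} can be solved in the form
\begin{equation}
\label{eq: body}
\varphi^{[k+1]}=F_k\bigl(x,j^k\varphi,(\varphi_0)^{[k+1]}\bigr),
\end{equation}
with $F_k$ affine in its last argument. Fix one such $k$ and a small compact neighbourhood $K$ of $(p,j^k\id(p))$ in $\cJ^k$. By \eqref{eq: body}, the derivative of $j^k\varphi_n$ is uniformly bounded at those $x$ for which $(x,j^k\varphi_n(x))\in K$. Let $B$ be a small ball around $p$, and integrate along segments starting from a point of $B\cap\Omega$. We find that, for large $n$, the $k$-jets of $\varphi_n$ over $B$ stay in $K$. The equations \eqref{eq: body} of higher order now bound $\varphi_n$ in $C^\infty$ on $B$.

Every limit of a subsequence is a local automorphism on $B$ which equals the identity on $B\cap\Omega$. By Lemma \ref{lem: continuation}, it is the identity. So $B\subseteq\Omega$, which is the desired contradiction.
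\end{proof}

\section{$G$-structures on real supermanifolds and on manifolds}
\label{sec: real}
Let $V$ be a real super vector space and $G\leqslant GL(V)$ a closed Lie subsupergroup. Define tame and elliptic groups as before, with $U=V_{\bar0}$ and $\fr_k=(\fg^{(k)})_{\bar0}$. The preceding proofs apply with real coefficients. One only omits the Cauchy--Riemann equations and the mixed structure on $\Gamma$.

\begin{Thm}
The functor $i^*\uAut(P)$ is representable for all $G$-structures on connected real supermanifolds if and only if $G$ is tame. It is representable for all $G$-structures on compact connected real supermanifolds if and only if $G$ is elliptic. In both situations, $\uAut(P)$ is representable exactly when every element of $\aut(P)_{\bar0}$ is complete and $\dim\aut(P)_{\bar1}<\infty$.
\end{Thm}

Without odd variables, the condition can be read off from $\fg$.

\begin{Cor}
For a closed subgroup $G\leqslant GL(n,\R)$, the following are equivalent.
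\begin{itemize}
\item[(a)] The automorphism group of every $G$-structure on a connected manifold is a finite-dimensional Lie group in the $C^\infty$ topology.
\item[(b)] $\fg$ contains no matrix of rank one, and $\C\otimes\fg$ contains no nilpotent matrix of rank one.
\item[(c)] For some identification $\R^n=\C^r\oplus W$, we have $\fg=\mathfrak{gl}(1,\C)^r\oplus\fg'$ with $\fg'\subseteq\mathfrak{gl}(W)$ of finite type.
\end{itemize}
\end{Cor}
\begin{proof}
Here $\fn=0$, and $\fl$ is the full prolongation of $\fg$. The prolongation of a block sum is the sum of the prolongations, so (c) says that $G$ is tame. This is equivalent to (a) by Theorem \ref{thm: main} and Proposition \ref{prop: representability}(b). Condition (b) excludes cases (b) and (c) of Lemma \ref{lem: trichotomy}, and so implies tameness. Conversely, if (c) holds, a matrix of rank one in $\C\otimes\fg$ lies in a single block. It cannot lie in $\C\otimes\fg'$, since $\fg'$ is of finite type. So it is a multiple of some $z_\nu\partial_{z_\nu}$ or $\bar z_\nu\partial_{\bar z_\nu}$, which is neither real nor nilpotent.
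\end{proof}

\section{Examples}
\label{sec: examples}

\subsection{Non-admissible structures}
Consider $cs$ manifolds with $U=\R^{2n}$ and $V_{\bar1}=\C$. Identify $U$ with $\C^n$, and let the real Lie group $G=\C^\times\times SO(n,\C)$ act by $(t,A)(z,\theta)=(tAz,t\theta)$. An infinitesimal automorphism of the flat structure is the sum of a conformal field in $z$, a conformal field in $\bar z$, and a field $(a+b\theta)\partial_\theta$ with constant $a$ and $b$. The conformal factor of the first summand must equal $b$, so that summand is affine.

For $k\geq1$ it follows that $\fg^{(k)}\cong\mathfrak{co}(n,\C)^{(k)}$ consists of fields in $\bar z$ alone, and hence $\fr_k=0$. So $G$ is always tame and never admissible. It is of finite type for $n\geq3$ and of infinite type for $n=1,2$.

\subsection{Superized spin manifolds}
Let $V_{\bar1}$ be a complex Clifford module of a pseudo-Euclidean space $U$. Let $G=\mathrm{Spin}(U)\ltimes\mathcal W$ for a submodule $\mathcal W\subseteq\mathrm{Hom}(V_{\bar0},V_{\bar1})$. In \cite[\S6.2]{Ost}, finite type is established for one particular $\mathcal W$ when $\dim U\geq3$.

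In fact, $G$ is tame for every $\mathcal W$ and in every dimension. To see this, let $X$ be an even infinitesimal automorphism of the flat structure. Its $V_{\bar0}$-component does not depend on $\theta$ and is a Killing field, hence affine. The $\theta$-derivative of its $V_{\bar1}$-component is then constant. So $\fr_k=0$ for $k\geq1$, and $\aut(P)^{c,d}_{\bar0}=\aut(P)_{\bar0}$ for the flat structure.

If $\mathcal W=\mathrm{Hom}(V_{\bar0},V_{\bar1})\neq0$, all fields $f(x)\partial_{\theta_j}$ are odd symmetries of the flat structure. Thus the second condition in \eqref{eq: criterion} cannot be omitted.

\subsection{Structures with conformal factors}
The group $GL(1,\C)^r\leqslant GL(2r,\R)$ is tame. Hence the automorphisms of a connected almost complex manifold which preserve a splitting of the tangent bundle into $r$ complex line bundles form a Lie group of dimension at most $6r$. Neither compactness nor integrability is required, and $(\C P^1)^r$ attains the bound.

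On $\C^{1|1}$, let $\fg$ be spanned by $2z\partial_z+\theta\partial_\theta$ and $z\partial_\theta$. This is the structure algebra of super Riemann surfaces. Here $\fr$ consists of the fields $f\partial_z+\frac12f'\theta\partial_\theta$ with $f\in\C[z]$, so $G$ is tame with $r=1$.

Finally, let $V_\R=V$ and $G=GL(V)$. A holomorphic function which is constant along all translates of a real hyperplane is constant, so $G$ is elliptic. In this case Theorem \ref{thm: compact} recovers the Lie group of automorphisms of a compact complex supermanifold from \cite{BK}.

\section{Appendix}
\label{sec: appendix}

\subsection{Conformal splittings}
Let $N$ be a smooth manifold of dimension $2+m$. A \emph{conformal splitting} is a decomposition $TN=L\oplus E$ in which $L$ has rank two and carries a complex structure. Its automorphisms are the diffeomorphisms of $N$ which preserve $L$, its complex structure, and $E$.

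Choose local frames $Z$ of $L^{1,0}$ and $X_1,\dots,X_m$ of $E$, with dual forms $\zeta$ and $\vartheta=(\vartheta^j)$. Where both $x$ and $\varphi(x)$ lie in the domain of the frames, an automorphism satisfies $\varphi^*\zeta=\lambda\zeta$ and $\varphi^*\vartheta=A\vartheta$, for a complex function $\lambda$ and a real matrix function $A$. Put
\[
a_j=d\zeta(X_j,Z),\qquad b_{jl}=d\vartheta^j(Z,X_l),\qquad c=d\zeta(\bar Z,Z).
\]
Exterior differentiation gives
\begin{align}
X_j\lambda&=\lambda\Bigl(\sum_lA_{lj}\,a_l\circ\varphi-a_j\Bigr),\label{eq: X}\\
\bar Z\lambda&=\lambda(\bar\lambda\,c\circ\varphi-c),\label{eq: Zbar}\\
ZA&=\lambda(b\circ\varphi)A-Ab.\label{eq: Z}
\end{align}
So $A$ controls $\lambda$ along $E$, and $\lambda$ controls $A$ along $L$. To control $\lambda$ along $L$, we will use that $\varphi$ is injective.

A chart with coordinates $(z,w)\in\C\times\R^m$, together with frames as above, is called \emph{$\varepsilon$-flat} if it contains $Q=\{|z|\leq40,\ |w|\leq4\}$, the fields $Z-\partial_z$ and $X_j-\partial_{w_j}$ have $C^1$-norm at most $\varepsilon$ on $Q$, and
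\begin{equation}
\label{eq: radial}
\sum_jw_jX_j=\sum_jw_j\partial_{w_j}.
\end{equation}
Then $a_j$, $b$ and $c$ are $O(\varepsilon)$ on $Q$. Here and below, constants depend only on $m$. For an automorphism $\varphi$ and a point $x=(z,w)$ with $|z|\leq30$ and $|w|\leq2$, put
\[
h(x)=\min\bigl\{\tfrac12,\ |\varphi(x)-x|+\|A(x)-1\|\bigr\},
\]
with $h(x)=\frac12$ if $\varphi(x)\notin Q$. We use the operator norm. The function $h$ is Lipschitz.

\begin{Lemma}
\label{lem: Koebe}
There are $\varepsilon>0$ and $C$ with the following property. If, in an $\varepsilon$-flat chart, $h\leq\varepsilon$ on $\{|z+10|\leq1,\ |w|\leq2\}$, then $h<\frac12$ and $|\lambda|\leq C$ on $\{|z|\leq20,\ |w|\leq1\}$.
\end{Lemma}
\begin{proof}
Let $\mathbb D=\{|z|<30\}$, and write $B_t$ for the open ball of radius $t$ in $\R^m$. Define
\[
H(z)=\max_{|w|\leq2}\bigl(h(z,w)-(|w|-1)_+\bigr),\qquad S=\{z\in\mathbb D\mid H(z)<\tfrac12\}.
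\]
The function $H$ is Lipschitz and takes values in $[0,\frac12]$. Every maximizer satisfies $|w|\leq\frac32$, and $h(z,w)\leq H(z)$ for $|w|\leq1$. On the open set $S$, let $f(z)$ be the $z$-coordinate of $\varphi(z,0)$, and put
\[
\lambda_0(z)=\lambda(z,0),\qquad\Lambda=1+|\lambda_0|.
\]
Let $\mu$ be the measure on $\mathbb D$ with density $\Lambda^2$ on $S$ and $0$ elsewhere.

\emph{Step 1: first estimates.} Let $z\in S$, and let $w$ be a point of $\bar B_1$ or a maximizer. Then $h(z,tw)<\frac12$ for $0\leq t<1$. Indeed, for a maximizer with $|w|>1$, maximality gives $h(z,tw)<h(z,w)$. So $|\varphi(x)-x|+\|A(x)-1\|\leq\frac12$ on the closed segment from $(z,0)$ to $(z,w)$. By \eqref{eq: radial}, this segment is tangent to $E$, and \eqref{eq: X} gives
\begin{equation}
\label{eq: comparison}
\lambda(z,w)=\lambda_0(z)(1+O(\varepsilon)).
\end{equation}
Expressing $\partial_z$ in the frame, we also obtain
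\begin{equation}
\label{eq: df}
\partial_zf=\lambda_0+O(\varepsilon\Lambda),\qquad\partial_{\bar z}f=O(\varepsilon\Lambda)\qquad\text{on }S.
\end{equation}
For small $\varepsilon$, this implies $|df|\leq C\Lambda$ and $\Lambda^2\leq C(1+\det df)$.

Let $H$ be differentiable at $z\in S$, and let $w$ be a maximizer. Move $x=(z,w)$ along the field $\alpha Z+\bar\alpha\bar Z$, where $|\alpha|=1$. The initial velocity of $x$ is $(\alpha,0)+O(\varepsilon)$. By \eqref{eq: comparison}, that of $\varphi(x)-x$ is $((\lambda_0-1)\alpha,0)+O(\varepsilon\Lambda)$. By \eqref{eq: Z}, that of $A$ is $O(\varepsilon\Lambda)$. Along the curve, $h-(|w|-1)_+$ is a lower bound for $H$, with equality at the starting point. As $\alpha$ is arbitrary,
\begin{equation}
\label{eq: gradient}
|\nabla H|\leq C|\lambda_0-1|+C\varepsilon\Lambda\qquad\text{almost everywhere on }S.
\end{equation}
Outside $S$ the function $H$ is maximal, so $\nabla H=0$ almost everywhere there.

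By \eqref{eq: comparison}, the Jacobian determinant of $\varphi$ on $S\times B_1$ is at least $|\lambda_0|^2/C$. Since $\varphi$ is injective, every Borel set $T\subseteq\mathbb D$ satisfies
\begin{equation}
\label{eq: volume}
\mu(T)\leq C\vol(T)+C\vol\varphi\bigl((T\cap S)\times B_{1/4}\bigr).
\end{equation}
The image on the right lies in $Q$, so $\mu(\mathbb D)\leq C$.

\emph{Step 2: an oscillation estimate.} We claim that concentric closed discs $D_\sigma\subset D_{2\sigma}\subset\mathbb D$ satisfy
\begin{equation}
\label{eq: osc}
\osc_{D_\sigma}H\leq C_0\,\mu(D_{2\sigma})^{1/2}.
\end{equation}
By \eqref{eq: gradient}, $\int_{D_{2\sigma}}|\nabla H|^2\leq C\mu(D_{2\sigma})$. By Fubini's theorem and the Cauchy--Schwarz inequality, there is a concentric closed disc $D$ between $D_\sigma$ and $D_{2\sigma}$ with $\osc_{\partial D}H\leq C\mu(D_{2\sigma})^{1/2}$. The set $H(D)\setminus H(\partial D)$ consists of at most two intervals. Let $[t_0-\ell,t_0+\ell]$ lie in the interior of one of them. It suffices to show that $\ell\leq C\mu(D)^{1/2}$.

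The preimage in $D$ of a slightly larger closed interval is a compact subset of $S\cap\mathrm{int}\,D$, and $\Lambda$ is continuous on $S$. Let $H'$ be a sufficiently fine mollification of $H$, and put
\[
T_t=\{z\in D\mid|H'(z)-t_0|<t\},\qquad0<t<\ell.
\]
These sets are non-empty and lie in that compact subset, on which $|\nabla H'|\leq C\Lambda$. For almost all $t$, the boundary of $T_t$ is a finite union of smooth closed curves. The signed area enclosed by a closed plane curve is at most the square of its length. So Stokes' theorem gives
\[
\mu(T_t)\leq C\int_{T_t}(1+\det df)\leq C\Bigl(\int_{\partial T_t}\Lambda\Bigr)^2.
\]
On the other hand, the coarea formula gives $\frac d{dt}\mu(T_t)\geq C^{-1}\int_{\partial T_t}\Lambda$ for almost all $t$. Thus the positive non-decreasing function $\mu(T_t)^{1/2}$ has derivative at least $1/C$ almost everywhere. This proves \eqref{eq: osc}.

\emph{Step 3: convergence outside a finite set.} We now show that $H<\frac12$ on $\{|z|\leq25\}$ if $\varepsilon$ is small. If not, there is a sequence of counterexamples with $\varepsilon_n\to0$. We may assume that the measures $\mu_n$ converge weakly on $\mathbb D$ to a finite measure $\mu_\infty$. Let $\Sigma$ be the finite set of points with $C_0\,\mu_\infty(\{z\})^{1/2}\geq\frac18$. Let $\Theta$ be the largest open subset of $\mathbb D$ on which $H_n\to0$ locally uniformly. It contains $\{|z+10|<1\}$.

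Let $z_0\in\mathbb D\setminus\Sigma$ lie in the closure of $\Theta$. By \eqref{eq: osc}, there is an open disc $D$ around $z_0$ on which $\osc H_n\leq\frac18$ for large $n$. As $D$ meets $\Theta$, we have $D\subseteq S_n$ for large $n$. By \eqref{eq: df}, the functions $f_n-z$ are bounded in $W^{1,2}(D)$, and $\partial_{\bar z}f_n\to0$ in $L^2(D)$. Every $L^2$-limit of a subsequence is holomorphic and vanishes on $D\cap\Theta$. By Rellich's theorem, $f_n-z\to0$ in $L^2(D)$. By the interior estimate for $\partial_{\bar z}$, the convergence holds in $W^{1,2}_{\mathrm{loc}}(D)$.

Consequently $(\lambda_0)_n\to1$ in $L^2_{\mathrm{loc}}(D)$. So $\mu_\infty$ has no atoms in $D$, and $\nabla H_n\to0$ in $L^2_{\mathrm{loc}}(D)$ by \eqref{eq: gradient}. Since $H_n\to0$ on $D\cap\Theta$, the Poincar\'e inequality gives $H_n\to0$ in $L^2_{\mathrm{loc}}(D)$. By \eqref{eq: osc} and the absence of atoms, this convergence is locally uniform. Hence $z_0\in\Theta$. As $\mathbb D\setminus\Sigma$ is connected, it is contained in $\Theta$.

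\emph{Step 4: no concentration.} Let $z_0\in\Sigma$ with $|z_0|\leq25$. Let $D_\sigma$ be the closed disc of radius $\sigma$ around $z_0$, and fix $\sigma<\frac12$. By Step 3, the maps $\varphi_n$ converge locally uniformly to the identity on
\[
\Theta'=\bigl(\mathbb D\setminus(\Sigma\cup D_\sigma)\bigr)\times B_1.
\]
By Brouwer's fixed point theorem, $\varphi_n(\Theta')$ eventually contains any given compact subset of $\Theta'$. The set $\varphi_n((D_\sigma\cap S_n)\times B_{1/4})$ lies in $D_1\times B_{3/4}$, and by injectivity it is disjoint from $\varphi_n(\Theta')$. So the upper limit of its volume is at most
\[
\vol\bigl((D_1\times B_{3/4})\setminus\Theta'\bigr)\leq C\sigma^2.
\]
Now \eqref{eq: volume} gives $\mu_\infty(\{z_0\})\leq C\sigma^2$ for all small $\sigma$, contrary to $z_0\in\Sigma$. Therefore $\{|z|\leq25\}\subseteq\Theta$, which contradicts the choice of the sequence.

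\emph{Step 5: the bound for $\lambda$.} We now know that $\{|z|\leq25\}\subseteq S$, and $\|\Lambda\|_{2}\leq C$ on this disc. The difference $\bar Z-\partial_{\bar z}$ is a combination of $\partial_z$, $\partial_{\bar z}$ and the $X_j$ with coefficients $O(\varepsilon)$. Hence \eqref{eq: X} and \eqref{eq: Zbar} give
\[
|\partial_{\bar z}\lambda_0|\leq C\varepsilon\bigl(|\nabla\lambda_0|+\Lambda|\lambda_0|\bigr).
\]
Let $\chi$ be a cutoff function in this disc, and let $q\in\{\frac32,3\}$. The Calder\'on--Zygmund inequality $\|\nabla u\|_q\leq C\|\partial_{\bar z}u\|_q$ for compactly supported $u$ yields, for small $\varepsilon$,
\[
\|\nabla(\chi\lambda_0)\|_q\leq C\varepsilon\|\Lambda\chi\lambda_0\|_q+C\|\lambda_0\nabla\chi\|_q.
\]
For $q=\frac32$, the first term on the right can be absorbed, because
\[
\|\Lambda\chi\lambda_0\|_{3/2}\leq\|\Lambda\|_2\|\chi\lambda_0\|_6\leq C\|\nabla(\chi\lambda_0)\|_{3/2}.
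\]
This bounds $\lambda_0$ in $L^6$ on $\{|z|\leq23\}$. The case $q=3$ then bounds $\lambda_0$ in $W^{1,3}$, and hence in $L^\infty$, on $\{|z|\leq20\}$. The claim follows from \eqref{eq: comparison}.
\end{proof}

\subsection{A theorem of Koebe type}

\begin{Thm}
\label{thm: Koebe}
Let $\varphi_n$ be automorphisms of a conformal splitting $TN=L\oplus E$ which converge to the identity in $C^\infty$ on an open set $\Omega$. Let $\rho$ be a smooth function near $p\in N$ with $\rho(p)=0$, $d\rho|_{L_p}\neq0$ and $\{\rho<0\}\subseteq\Omega$. Given a chart around $p$, there is a neighbourhood of $p$ which, for large $n$, is mapped by $\varphi_n$ into a fixed compact subset of the chart, and on which these $\varphi_n$ are bounded in $C^\infty$.
\end{Thm}
\begin{proof}
Choose frames $Z$, $X_j$ near $p$ and an embedded disc $z\mapsto\gamma(z)$ with $\gamma(0)=p$ and $\partial_z\gamma(0)=Z(p)$. Define coordinates by $(z,w)\mapsto\exp(\sum_jw_jX_j)(\gamma(z))$. Then \eqref{eq: radial} holds, and the frames agree with the coordinate frames at $p$. Scaling the frames by constants beforehand, we arrange that $d\rho_p=\re dz+\ell(dw)$ for a linear form $\ell$ of norm at most one.

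Now divide the coordinates by a small number and multiply the frames by the same number. This gives an $\varepsilon$-flat chart, with $\varepsilon$ as in Lemma \ref{lem: Koebe}, such that $Q$ lies in the given chart and $\{|z+10|\leq1,\ |w|\leq2\}$ lies in $\Omega$. The lemma applies to $\varphi_n$ for all large $n$. So on $\{|z|<20,\ |w|<1\}$, the maps $\varphi_n$ take values in $Q$, and $\lambda_n$ and $A_n$ are bounded. In particular, $d\varphi_n$ is bounded there.

The operator $\lambda\mapsto(\bar Z\lambda,X_1\lambda,\dots,X_m\lambda)$ has injective symbol. By \eqref{eq: X}, \eqref{eq: Zbar} and (ER), the functions $\lambda_n$ are locally bounded in $C^{0,\alpha}$. For small $\varepsilon$, the integral curve of $Z+\bar Z$ which reaches $p$ after time $10$ starts near $(-10,0)$ and stays in the above region. Consider thin flow boxes around this curve whose initial faces are relatively compact in $\Omega$.

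Suppose that $\varphi_n$ and $\lambda_n$ are bounded in $C^{l,\alpha}$ on such a box. The real part of \eqref{eq: Z} is a linear ordinary differential equation for $A_n$ along the flow lines. Its coefficients are bounded in $C^{l,\alpha}$, and its initial values are bounded in $C^\infty$. So $A_n$ is bounded in $C^{l,\alpha}$. Then $d\varphi_n$ is bounded in $C^{l,\alpha}$, and (ER) bounds $\lambda_n$ in $C^{l+1,\alpha}$ on every smaller box. By induction, $\varphi_n$ is bounded in $C^\infty$ on a fixed box containing $p$ in its interior.
\end{proof}

\end{document}
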